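\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xmp}[thm]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\bVec}{\mathbf{Vec}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

\title{Singular loci in varieties of tensors via monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chiu, Danelon and Draisma proved that for a $\bVec$-variety $X$ the
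singular loci of the varieties $X(V)$ are, once $\dim(V)$ is large, the
values of a closed $\bVec$-subvariety. We give a short proof. The
dimensions of the cotangent spaces of the varieties $X(K^m)$ at a fixed
point count the monomials outside a monomial ideal, and the theorem
follows because monomial ideals are well-partially ordered. No embedding,
shift or generic freeness theorem is involved, and the proof works over
every infinite perfect field.

The only result on $\bVec$-varieties that we need is that they have
finitely many irreducible components. We reprove this by the same method,
together with topological Noetherianity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

Varieties of tensors usually come in families, with one member $X(V)$ for
each finite-dimensional vector space $V$. A point of one member is also a
point of all larger members, and whether it is singular may depend on the
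member in which we view it.

\begin{xmp}
Let $r\geq 1$ and let $X(K^n)$ be the variety of $n\times n$-matrices of
rank at most $r$. The zero matrix is nonsingular for $n\leq r$ and
singular for $n>r$. From $n=r+1$ on no point changes its status any more:
it is singular exactly when its rank is below $r$.
\end{xmp}

Chiu, Danelon and Draisma \cite{CDD} showed that such a threshold exists
for every $\bVec$-variety, that is, for every family of closed subvarieties
of a polynomial functor that is preserved by linear maps; see
Section~\ref{sec:background}. The purpose of this note is to give a short
proof of their main theorem. Throughout, $K$ is an infinite perfect field.
This includes all fields of characteristic zero, the setting of \cite{CDD}.

\begin{thm}[Main Theorem]\label{thm:main}
Every $\bVec$-variety $X$ has exactly one closed $\bVec$-subvariety $Y$
whose value at each $V$ of sufficiently large dimension is $\Sing(X(V))$.
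Moreover, $\Sing(X(V))\subset Y(V)$ for every $V\in\bVec$.
\end{thm}

\subsection{Cotangent spaces and monomial ideals}

The proof rests on one observation. Fix a point $p$ of $X$. The dimension
of the cotangent space of $X(K^m)$ at $p$, as a function of $m$, counts
monomials outside a monomial ideal, in a polynomial ring that depends only
on the ambient polynomial functor (Proposition~\ref{prp:ideal}). In any
infinite sequence of monomial ideals, some ideal contains a later one. So
in any infinite sequence of points, some point has cotangent spaces no
larger than those of a later point. This rules out a sequence of points
that lie on one component of $X$ and turn singular later and later.

\subsection{Topological Noetherianity}

To place the points of such a sequence on one component, we need $X$ to
have finitely many components. This is a consequence of Draisma's
Noetherianity theorem \cite{Dra}. A reader who grants that theorem can
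stop after Section~\ref{sec:proof}. In Section~\ref{sec:noetherian} we
derive it from the observation above, so that the proof as a whole takes
nothing from the structure theory of $\bVec$-varieties.

\subsection{Relation to the existing literature}

We know of two earlier proofs of Theorem~\ref{thm:main}, both in
characteristic zero. The original one \cite[Section~3]{CDD} is an
induction over polynomial functors, driven by the embedding theorem of
\cite{Dra,BDES}. It reassembles the singular loci of shifted and localised
varieties, and treats the remaining points with a Jacobian estimate. The
second is due to Chiu, Danelon and Snowden \cite[Section~1.3]{CDS}. They
prove that the flat locus of a finitely generated equivariant module is
open and compatible with evaluation in large dimension, and apply this to
K\"ahler differentials. Their paper draws on a generic freeness theorem for
equivariant modules, an analogue of the shift theorem of \cite{BDES}. Our
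argument also works with differentials, but only with the dimensions of
their fibres, and it involves no shifting, no induction over functors, and
no Schur functors.

Several ingredients come from earlier work. Lemma~\ref{lm:up} is in
\cite[Section~3.2]{CDD}, and our proof of it is the standard one found in
\cite[Section~3.3]{CDS}. The growth of the tangent spaces at a fixed point
is used in \cite[Section~4]{CDD} for varieties of linear type. Leading
terms that are compatible with increasing injections come from the
Gr\"obner theory of Sam and Snowden \cite[Section~7.1]{SS}. We pass to the
generic point of an orbit closure as one does for generic initial ideals
\cite[Section~15.9]{Eis}, and measuring differentials by a Hilbert function
is familiar from differential algebra \cite{Joh}. The finiteness theorem
for monomial ideals is Maclagan's \cite{Mac}. Finally, the minimal
counterexample in Section~\ref{sec:noetherian} is modelled on the usual
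proof of the Ritt--Raudenbush basis theorem \cite{Kap}.

\subsection{Notation}
\begin{itemize}
\item $\bVec$ is the category of finite-dimensional $K$-vector spaces, and
$\GL(V)$ is the group of $K$-linear automorphisms of $V$.
\item $\bbN=\{0,1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. Increasing means
strictly increasing.
\item Varieties are reduced affine $K$-schemes of finite type, and closed
subsets carry their reduced structure.
\item Points are scheme-theoretic, and $\kappa(p)$ is the residue field
of $p$.
\end{itemize}

\section{Background}\label{sec:background}

\subsection{Polynomial functors and $\bVec$-varieties}

We fix $k\in\bbN$ and a \emph{polynomial functor} $P$ of degree at most
$k$. This is a functor $\bVec\to\bVec$ for which all the maps
$\Hom(V,W)\to\Hom(P(V),P(W))$ are polynomial of degree at most $k$. We view
$P(V)$ as an affine space and write $\phi p$ for $P(\phi)(p)$.

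\begin{dfn}
A \emph{$\bVec$-variety} $X$ in $P$ consists of closed subvarieties
$X(V)\subset P(V)$ such that $\phi X(V)\subset X(W)$ for all
$\phi\in\Hom(V,W)$. A \emph{closed $\bVec$-subvariety} of $X$ is a
$\bVec$-variety in $P$ that is contained in $X$. We call $X$
\emph{irreducible} if every $X(V)$ is irreducible.
\end{dfn}

Inclusions, unions and intersections are taken for each $V$ separately.
Since injective and surjective linear maps have one-sided inverses, they
induce closed embeddings and surjections $X(V)\to X(W)$, respectively. We
write $X_n=X(K^n)$, and for $n\leq m$ we regard $X_n$ as a subvariety of
$X_m$ through the standard inclusion $K^n\subset K^m$.

For a point $p\in P(U)$, let $\gen{p}(V)$ be the closure of
$\{\phi p\mid\phi\in\Hom(U,V)\}$. Then $\gen{p}$ is the smallest
$\bVec$-variety that contains $p$.

\begin{lm}\label{lm:orbit}
The $\bVec$-variety $\gen{p}$ is irreducible. If $\iota\colon U\to V$ is
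injective, then $\gen{p}(V)$ is the closure of the $\GL(V)$-orbit of
$\iota p$.
\end{lm}

\begin{proof}
Let $F$ be the closure of $\{p\}$ and let $H$ be the affine space
$\Hom(U,V)$. Then $H\times F$ is irreducible. If $H'$ is a dense set of
$K$-points of $H$, then the points $(\phi,p)$ with $\phi\in H'$ are dense
in $H\times F$. So the closure of $\{\phi p\mid\phi\in H'\}$ is the image
closure of the morphism $H\times F\to P(V)$; it is irreducible and
independent of $H'$. As $K$ is infinite, we may take for $H'$ the set of
all linear maps or, if $\iota$ is given, the set $\GL(V)\iota$ of all
injective ones.
\end{proof}

The next theorem is reproved in Section~\ref{sec:noetherian}.

\begin{thm}[Draisma {\cite[Theorem~1]{Dra}}]\label{thm:noetherian}
Descending chains of $\bVec$-varieties in $P$ stabilise. Consequently,
each $\bVec$-variety is a finite union of irreducible ones.
\end{thm}

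\subsection{Cotangent spaces}

For a point $p$ of a variety $S$ we set
\[ e(S,p)=\dim_{\kappa(p)}\bigl(\Omega_{S/K}\otimes\kappa(p)\bigr), \]
and we write $\dim_p S$ for the largest dimension of an irreducible
component through $p$. The function $p\mapsto e(S,p)$ is upper
semicontinuous. The point $p$ is \emph{nonsingular} if its local ring is
regular; it then lies on only one component. Since $K$ is perfect, the
Jacobian criterion \cite[Tags 00TT and 00TV]{Stacks} reads
\begin{equation}\label{eq:jacobian}
p\text{ is nonsingular}\iff e(S,p)\leq\dim_pS\iff e(S,p)=\dim_pS.
\end{equation}
The set $\Sing(S)$ of singular points is closed and nowhere dense.

\subsection{Monomial ideals}

We use Maclagan's theorem in the following form; see also
\cite[Section~1]{AP}.

\begin{thm}[Maclagan \cite{Mac}]\label{thm:maclagan}
For every infinite sequence $I_1,I_2,\ldots$ of monomial ideals in
$K[y_1,\ldots,y_s]$ there are $i<j$ with $I_i\supset I_j$.
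\end{thm}

This is elementary, as the following standard derivation shows. Each $I_i$
is a finite intersection of ideals $\fq_a=(y_1^{a_1},\ldots,y_s^{a_s})$
with $a\in(\bbN\cup\{\infty\})^s$, where $y^\infty=0$. By the lemmas of
Dickson and Higman \cite{Hig}, there are $i<j$ such that each $a$ occurring
for $I_i$ is componentwise at most some $a'$ occurring for $I_j$. Then
$\fq_a\supset\fq_{a'}\supset I_j$ for each such $a$, so $I_i\supset I_j$.

\section{Proof of the main theorem}\label{sec:proof}

Let $X$ be a $\bVec$-variety in $P$.

\subsection{Uniqueness}

For any $\bVec$-variety $Y$ and any surjective linear map $E\to V$, the
variety $Y(V)$ is the image of $Y(E)$. So $Y$ is determined by its values
in large dimension.

\subsection{Persistence of singular points}

\begin{lm}\label{lm:up}
For $n\leq m$ we have $\Sing(X_n)\subset\Sing(X_m)$.
\end{lm}

\begin{proof}
Let $p\in X_n$, and let $A$ and $B$ be the local rings of $X_n$ and $X_m$
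at $p$. The projection $K^m\to K^n$ and the inclusion $K^n\to K^m$ give
local homomorphisms $A\to B\to A$ whose composition is the identity. A
Noetherian local ring $(A,\fm)$ is regular if and only if the natural
surjection $\theta_A\colon\Sym_{A/\fm}(\fm/\fm^2)\to\gr_\fm A$ is
injective. By naturality $\theta_A$ is a retract of $\theta_B$, so it is
injective if $\theta_B$ is.
\end{proof}

\subsection{Coordinates as monomials}

An increasing map $\sigma\colon[l]\to[m]$ gives a projection
\[ \pi_\sigma\colon K^m\to K^l,\qquad
(v_1,\ldots,v_m)\mapsto(v_{\sigma(1)},\ldots,v_{\sigma(l)}). \]
Fix a basis $x_1,\ldots,x_r$ of $P(K^k)^*$. For $m\geq k$, let $A_m$ be the
set of pairs $\alpha=(b,\tau)$ with $b\in[r]$ and $\tau\colon[k]\to[m]$
increasing, and put
\[ x_\alpha=x_b\circ P(\pi_\tau)\in P(K^m)^*. \]

\begin{lm}\label{lm:span}
The linear forms $x_\alpha$ with $\alpha\in A_m$ span $P(K^m)^*$.
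\end{lm}

\begin{proof}
The space $P(K^m)^*$ is spanned by weight vectors, that is, by forms $y$
with $y\circ P(\diag(c))=c^ay$ for all $c\in K^m$, where $a\in\bbN^m$ and
$a_1+\cdots+a_m\leq k$. Choose $\tau$ whose image contains the support of
$a$, and let $c$ be the indicator vector of that image. Then
$y=y\circ P(\diag(c))$, and $\diag(c)$ factors through $\pi_\tau$.
\end{proof}

Order $A_m$ lexicographically by $(b,\tau(1),\ldots,\tau(k))$. An
increasing map $\sigma\colon[l]\to[m]$ with $l\geq k$ induces an increasing
map $A_l\to A_m$, sending $\alpha=(b,\tau)$ to
$\sigma\alpha=(b,\sigma\circ\tau)$, and
\begin{equation}\label{eq:pullback}
x_\alpha\circ P(\pi_\sigma)=x_{\sigma\alpha}.
\end{equation}

The image of $\tau$ cuts the rest of $[m]$ into $k+1$ consecutive gaps,
possibly empty. Let $g_0,\ldots,g_k$ be their sizes, and attach to
$\alpha=(b,\tau)\in A_m$ the monomial
\[ \mu(\alpha)=u_b\,t_0^{g_0}\cdots t_k^{g_k}\quad\text{in}\quad
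R=K[u_1,\ldots,u_r,t_0,\ldots,t_k]. \]
For instance, $\{2,5\}\subset[6]$ gives $u_bt_0t_1^2t_2$. For
$\alpha\in A_l$ and $\beta\in A_m$ we have
\begin{equation}\label{eq:divides}
\mu(\alpha)\text{ divides }\mu(\beta)\quad\Longrightarrow\quad
\beta=\sigma\alpha\text{ for some increasing }\sigma\colon[l]\to[m].
\end{equation}
Indeed, $\alpha$ and $\beta$ then have the same $b$, and each gap of
$\alpha$ fits into the corresponding gap of $\beta$.

\subsection{The monomial ideal of a point}

\begin{prp}\label{prp:ideal}
For every point $p\in X_n$ there is a monomial ideal $I\subset R$ such that
\[ e(X_m,p)=\#\{\alpha\in A_m\mid\mu(\alpha)\notin I\}
\qquad\text{for all }m\geq\max\{n,k\}. \]
\end{prp}

\begin{proof}
For $m\geq k$, let $\eta_m\in X_m$ be the generic point of $\gen{p}_m$, and
put $C_m=\Omega_{X_m/K}\otimes\kappa(\eta_m)$. If $m\geq n$, then
$e(X_m,p)=\dim C_m$. Indeed, $e(X_m,\cdot)$ is upper semicontinuous and
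$\GL(K^m)$-invariant, the point $p$ lies in the closure of $\eta_m$, and
$\eta_m$ lies in the closure of the orbit of $p$ by Lemma~\ref{lm:orbit}.

By Lemma~\ref{lm:span}, the $\dd x_\alpha$ with $\alpha\in A_m$ span $C_m$.
Call $\alpha\in A_m$ \emph{redundant} if $\dd x_\alpha$ lies in the span of
the $\dd x_\beta\in C_m$ with $\beta<\alpha$. The $\dd x_\alpha$ with
$\alpha$ not redundant form a basis of $C_m$.

Let $\sigma\colon[l]\to[m]$ be increasing, with $l\geq k$. The morphism
$X_m\to X_l$ given by $\pi_\sigma$ maps $\gen{p}_m$ onto $\gen{p}_l$, and
hence $\eta_m$ to $\eta_l$. Pulling back differentials gives a
$\kappa(\eta_l)$-linear map $C_l\to C_m$, which sends $\dd x_\alpha$ to
$\dd x_{\sigma\alpha}$ by \eqref{eq:pullback}. Since
$\alpha\mapsto\sigma\alpha$ is increasing, it follows that $\sigma\alpha$
is redundant whenever $\alpha$ is.

Let $I$ be generated by the $\mu(\alpha)$ for all redundant
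$\alpha\in A_l$ and all $l\geq k$. By \eqref{eq:divides} and the previous
paragraph, $\beta\in A_m$ is redundant if and only if $\mu(\beta)\in I$.
\end{proof}

\begin{xmp}
Let $P(V)=V\oplus V$ and $k=1$, and let $X$ consist of the linearly
dependent pairs $(v,w)$. The coordinates $v_i$ and $w_i$ on $P(K^m)$
correspond to $u_1t_0^{i-1}t_1^{m-i}$ and $u_2t_0^{i-1}t_1^{m-i}$. At a
point with $v\neq0$ the redundant coordinates are $w_2,\ldots,w_m$, so
$I=(u_2t_0)$ and $e(X_m,p)=m+1$. At the origin we find $I=0$ and
$e(X_m,p)=2m$.
\end{xmp}

The ring $R$ and the sets $A_m$ do not depend on $X$ or $p$. So
Proposition~\ref{prp:ideal} and Theorem~\ref{thm:maclagan} give the
following at once.

\begin{cor}\label{cor:compare}
Let $k\leq n_1<n_2<\cdots$, let $X^1,X^2,\ldots$ be $\bVec$-varieties in
$P$, and let $p_i\in X^i_{n_i}$. Then there are $i<j$ such that
$e(X^i_{n_j},p_i)\leq e(X^j_{n_j},p_j)$. \qed
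\end{cor}

\subsection{Persistence of nonsingular points}

\begin{prp}\label{prp:stable}
There is an $N$ such that $\Sing(X_n)=X_n\cap\Sing(X_m)$ whenever
$N\leq n\leq m$.
\end{prp}

\begin{proof}
It suffices to treat $m=n+1$. If there is no such $N$, then by
Lemma~\ref{lm:up} there are $k\leq n_1<n_2<\cdots$ and nonsingular points
$p_i$ of $X_{n_i}$ such that $p_i$ is singular in $X_m$ for all $m>n_i$.

Write $X$ as a finite union of irreducible $\bVec$-varieties
(Theorem~\ref{thm:noetherian}). The component of $X_{n_i}$ through $p_i$
equals $Z_{n_i}$ for one of these, say $Z$. After passing to a subsequence,
$Z$ is the same for all $i$. Take $i<j$ as in Corollary~\ref{cor:compare},
with $X^1=X^2=\cdots=X$, and put $m=n_j$. Then
\[ e(X_m,p_i)\leq e(X_m,p_j)=\dim Z_m\leq\dim_{p_i}X_m, \]
where the equality holds because $p_j$ is nonsingular in $X_m$, and the
last step holds because $Z_m$ is irreducible and contains $p_i$. By
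\eqref{eq:jacobian}, $p_i$ is nonsingular in $X_m$, a contradiction.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N$ be as in Proposition~\ref{prp:stable}. Given $V$, choose an
injective linear map $\iota\colon V\to E$ with $\dim(E)\geq N$, and define
the closed set
\[ Y(V)=\{p\in X(V)\mid\iota p\in\Sing(X(E))\}. \]
Of any two choices of $\iota$, one is the other followed by an injective
linear map, so by Proposition~\ref{prp:stable} the set $Y(V)$ does not
depend on the choice. Taking $E=V$ gives $Y(V)=\Sing(X(V))$ for
$\dim(V)\geq N$, and Lemma~\ref{lm:up} gives $\Sing(X(V))\subset Y(V)$ for
all $V$.

It remains to show that $\phi Y(V)\subset Y(W)$ for $\phi\in\Hom(V,W)$.
Choose injections $\iota\colon V\to E$ and $\iota'\colon W\to E$ with
$\dim(E)\geq N$, and a linear map $\psi\colon E\to E$ with
$\psi\iota=\iota'\phi$. The set $\Sing(X(E))$ is closed and
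$\GL(E)$-stable, so by Lemma~\ref{lm:orbit} it is stable under $\psi$. For
$p\in Y(V)$ we therefore have $\iota'\phi p=\psi\iota p\in\Sing(X(E))$,
that is, $\phi p\in Y(W)$.
\end{proof}

\section{Topological Noetherianity}\label{sec:noetherian}

Theorem~\ref{thm:noetherian} was used only once, to decompose $X$ in the
proof of Proposition~\ref{prp:stable}. So Corollary~\ref{cor:compare} and
the irreducible case of Theorem~\ref{thm:main} have been proved without
it. We now deduce Theorem~\ref{thm:noetherian} from these two results.

\begin{lm}\label{lm:split}
A nonempty $\bVec$-variety $Z$ that is not irreducible is the union of two
proper closed $\bVec$-subvarieties.
\end{lm}

\begin{proof}
All $Z(V)$ are nonempty, so some $Z(U)$ is a union of two proper closed
subsets $F$ and $F'$. Let $Z^F(V)$ be the set of $p\in Z(V)$ such that
$\phi p\in F$ for all $\phi\in\Hom(V,U)$. This defines a closed
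$\bVec$-subvariety, which is proper because $Z^F(U)\subset F$. Define
$Z^{F'}$ likewise. Since each $\gen{p}(U)$ is irreducible,
$Z=Z^F\cup Z^{F'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noetherian}]
The second statement follows from the first by Lemma~\ref{lm:split} and
Noetherian induction. For the first, say that a $\bVec$-variety $Z$ in $P$
is \emph{determined in dimension $n$} if every irreducible $\bVec$-variety
$T$ in $P$ with $T_n\subset Z_n$ is contained in $Z$. The same then holds
for arbitrary $T$, as one sees by considering $\gen{p}$ for the points $p$
of $T$. It also holds with any $m\geq n$ in place of $n$, by projecting
from $K^m$ to $K^n$. Call $Z$ \emph{finitely determined} if such an $n$
exists. We note two facts.
\begin{enumerate}
\item The empty $\bVec$-variety is finitely determined, and so is the union
of two finitely determined ones.
\item If the intersection $Z$ of a nonempty chain of $\bVec$-varieties is
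finitely determined, then $Z$ belongs to the chain. Indeed, for each $n$
some member $T$ has $T_n=Z_n$, because $P(K^n)$ is Noetherian.
\end{enumerate}
By (2) it suffices to show that every $\bVec$-variety in $P$ is finitely
determined. Suppose not. By (2) and Zorn's lemma there is a minimal
counterexample $Z$, and by (1) and Lemma~\ref{lm:split} it is irreducible.
Let $Y\subset Z$ be given by the irreducible case of
Theorem~\ref{thm:main}. Then $Y\neq Z$, so $Y$ is finitely determined.

Let $n\geq k$ be so large that $Y$ is determined in dimension $n$ and
$Y_n=\Sing(Z_n)$. Since $Z$ is not determined in dimension $n$, there is an
irreducible $T\not\subset Z$ with $T_n\subset Z_n$. As $T\not\subset Y$, we
have $T_n\not\subset Y_n$, so some $p\in T_n$ is nonsingular in $Z_n$. Put
$X=Z\cup T$. We claim that
\begin{equation}\label{eq:jump}
e(X_n,p)=\dim Z_n\qquad\text{and}\qquad
e(X_m,p)>\dim Z_m\quad\text{for all }m\gg0.
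\end{equation}
The equality holds because $X_n=Z_n$. For the inequality, let $m\geq n$ be
so large that $T_m\not\subset Z_m$. If $e(X_m,p)\leq\dim Z_m$, then by
\eqref{eq:jacobian} the point $p$ is nonsingular in $X_m$, and $Z_m$ is the
only component through it. The irreducible set $T_m$ contains $p$, so it
would lie in $Z_m$. This proves \eqref{eq:jump}.

Applying this to a sufficiently fast growing sequence $n_1<n_2<\cdots$ of
values of $n$, we obtain $X^i$ and $p_i\in X^i_{n_i}$ with
\[ e(X^i_{n_j},p_i)>\dim Z_{n_j}=e(X^j_{n_j},p_j)
\qquad\text{for all }i<j. \]
This contradicts Corollary~\ref{cor:compare}.
\end{proof}

\begin{thebibliography}{BDES}

\bibitem[AP]{AP} M.~Aschenbrenner and W.~Y.~Pong, \emph{Orderings of
monomial ideals}, Fund. Math. \textbf{181} (2004), 27--74.

\bibitem[BDES]{BDES} A.~Bik, J.~Draisma, R.~H.~Eggermont and A.~Snowden,
\emph{The geometry of polynomial representations}, Int. Math. Res. Not.
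(2023); arXiv:2105.12621.

\bibitem[CDD]{CDD} C.~H.~Chiu, A.~Danelon and J.~Draisma, \emph{Singular
loci in varieties of tensors}, arXiv:2501.07497 (2025).

\bibitem[CDS]{CDS} C.~H.~Chiu, A.~Danelon and A.~Snowden, \emph{The
singular locus of a $\mathbf{GL}$-variety}, arXiv:2605.30726 (2026).

\bibitem[Dra]{Dra} J.~Draisma, \emph{Topological Noetherianity of
polynomial functors}, J. Amer. Math. Soc. \textbf{32} (2019), 691--707.

\bibitem[Eis]{Eis} D.~Eisenbud, \emph{Commutative algebra with a view
toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer,
1995.

\bibitem[Hig]{Hig} G.~Higman, \emph{Ordering by divisibility in abstract
algebras}, Proc. London Math. Soc. (3) \textbf{2} (1952), 326--336.

\bibitem[Joh]{Joh} J.~Johnson, \emph{K\"ahler differentials and
differential algebra}, Ann. of Math. (2) \textbf{89} (1969), 92--98.

\bibitem[Kap]{Kap} I.~Kaplansky, \emph{An introduction to differential
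algebra}, Hermann, Paris, 1957.

\bibitem[Mac]{Mac} D.~Maclagan, \emph{Antichains of monomial ideals are
finite}, Proc. Amer. Math. Soc. \textbf{129} (2001), 1609--1615.

\bibitem[SS]{SS} S.~V~Sam and A.~Snowden, \emph{Gr\"obner methods for
representations of combinatorial categories}, J. Amer. Math. Soc.
\textbf{30} (2017), 159--203.

\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks
Project}, \texttt{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
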